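\documentclass[12pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\rmd}{\mathrm{d}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\tg}{\tilde{g}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large Classification of maximally superintegrable orthogonally separable
Hamiltonian systems in Euclidean space}\\[2ex]
{\large Claude. Autonomous unpublished manuscript}
\end{center}

\begin{quote}
{\small\textbf{Abstract.} All real analytic potentials in $\E^n$, $n\geq3$,
that separate in an orthogonal web and admit $2n-1$ independent polynomial
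first integrals are determined, with no bound on the degrees of the integrals.
They form three explicit families. As an application, the question of maximal
superintegrability is settled for the weighted Calogero-Moser model.}
\end{quote}

\section{Introduction}

In 1873 Bertrand showed that the potentials of Kepler and Hooke are singled out
among central potentials by their closed orbits. Both have five independent
first integrals polynomial in the momenta. In general, a natural Hamiltonian
\begin{equation}
H=|p|^2+V(x) \label{eq:H}
\end{equation}
in $\E^n$ is called \textit{maximally superintegrable} if it has $2n-1$
functionally independent integrals polynomial in the momenta. Central potentials
are very special members of the class of separable potentials, and one is led to
the following question:

\begin{quote}
\textit{Which orthogonally separable Hamiltonian systems in Euclidean space are
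maximally superintegrable, if the integrals may have arbitrary degree?}
\end{quote}

The separable systems themselves are well understood. Eisenhart \cite{E34}
determined the eleven separable webs of $\E^3$, and Kalnins and Miller
\cite{KM} those of $\E^n$. Each web carries potentials depending on $n$
arbitrary functions. Horwood, McLenaghan and Smirnov \cite{HMS} used invariants
of valence-two Killing tensors to find all the webs in which a given potential
in $\E^3$ separates. Their principal example also shows what valence two cannot
detect. The Calogero-Moser system separates in five webs, but its fifth
independent integral is cubic \cite{Woj}.

Classifications of superintegrable systems usually begin by fixing the degree
of the integrals (see the review \cite{MPW}). Evans \cite{Ev} treated degree two
in $\E^3$. In higher degree there are many examples, notably the caged
oscillator \cite{RTW}, the extended Kepler system \cite{VE} and the planar
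families of \cite{TTW,PW}. Systematic work has concentrated on Cartesian
coordinates \cite{Mar,GKNN,GT,MP} and on polar coordinates in the plane
\cite{EWY}. Marchesiello, Post and \v{S}nobl \cite{MPS} asked why new potentials
appear only in such coordinates of subgroup type, and suggested looking in
higher dimensions. Closest to our approach is the work of Tsiganov
\cite{Ts1,Ts2}, who constructs and classifies superintegrable St\"ackel systems
under the assumption that their angle variables obey a prescribed addition
theorem. We know of no published classification in dimension $n\geq3$ that
covers all webs and all degrees.

\begin{quote}
\textit{We answer the question for real analytic potentials in every dimension
$n\geq3$. The maximally superintegrable separable potentials form three explicit
families, of Kepler, oscillator and free type. Each of them separates in
coordinates of subgroup type.}
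\end{quote}

The precise statement is theorem~\ref{th:main}. The one-variable functions from
which the families are built, and the method of ladder functions used to produce
their integrals, occur in various forms in the papers just cited and in
\cite{KMP}. Our contribution is the proof that no other potential occurs.

Since the degree is unbounded, the determining equations cannot be solved case
by case. We show instead that an addition theorem is forced on the system. The
arbitrary functions in the potential must be algebraic, and $n-1$ of the angle
variables must be linear coordinates on a commutative algebraic group. The
monodromy of the separation curves then bounds their genera, and what remains is
a short list of cases.

Section~\ref{sec:hj} describes the webs and their separation equations. In
section~\ref{sec:can} we state the main theorem and prove that the listed
potentials are superintegrable. The algebraic group is constructed in
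section~\ref{sec:group}, and the classification is completed in
section~\ref{sec:class}. Section~\ref{sec:cm} treats the weighted Calogero-Moser
system of \cite{HMS}, and section~\ref{sec:conc} contains concluding remarks.

All our considerations are local. The potential is real analytic, integrals have
complex analytic coefficients, and we pass to smaller open sets without comment.

\section{Hamilton-Jacobi theory and the orthogonal webs of $\E^n$}
\label{sec:hj}

By the theorem of Kalnins and Miller \cite{KM}, every orthogonal separable web
of $\E^n$ is described up to isometry by a forest of rooted trees, as follows. A
node $\nu$ carries coordinates $u_1<\dots<u_d$ and real constants
$e_1<\dots<e_N$ which interlace them. It is \textit{elliptic} if $N=d$,
\textit{parabolic} if $N=d-1\geq1$ and \textit{spherical} if $N=d+1$. Roots are
elliptic or parabolic, and all other nodes are spherical. Put
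\[
P(u)=\pm\prod_a(u-e_a),\qquad \Phi(u)=\prod_i(u-u_i),\qquad
r_a^2=-\frac{\Phi(e_a)}{P'(e_a)},
\]
where the minus sign in $P$ is taken for spherical nodes. For a spherical node
$\sum r_a^2=1$. For a root the $r_a$ are Cartesian coordinates, supplemented in
the parabolic case by $x_0=\frac12(\sum u_i-\sum e_a)$. Each \textit{slot} $a$
is either empty or carries a child. In the latter case $r_a$ is replaced by
$r_a$ times the unit vector parametrized by the child and its descendants. The
space $\E^n$ is the orthogonal sum of the spaces belonging to the roots. We write
$k$ for the number of children of a node.

By St\"ackel's theorem, \eqref{eq:H} separates in the web exactly when
$H=\sum_{\text{roots}}h_\nu$, where
\begin{equation}
h_\nu=\sum_i\frac{4P(u_i)p_i^2+f_i(u_i)}{\Phi'(u_i)}+\sum_a\frac{h_a}{r_a^2}.
\label{eq:node}
\end{equation}
The $f_i$ are real functions. The last sum runs over the occupied slots, and
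$h_a$ is the Hamiltonian of the child in slot $a$. We call
$V_\nu=\sum f_i(u_i)/\Phi'(u_i)$ the potential of the node. The separation
equations are $4P(u_i)p_i^2=R_i(u_i;h)$, with
\begin{equation}
R_i(u;h)=h_\nu u^{d-1}+\sum_{l=0}^{d-2}h_{\nu,l}u^l
-\sum_a\frac{P'(e_a)h_a}{u-e_a}-f_i(u). \label{eq:R}
\end{equation}
The $h_\nu$ and the \textit{internal} constants $h_{\nu,l}$ together make up $n$
commuting quadratic integrals $h=(h_1,\dots,h_n)$. We denote their Hamiltonian
vector fields by $X_l$.

A node with $d=1$ and $k=0$ is called \textit{terminal}. Its coordinate may be
replaced by a Cartesian coordinate $q=x$ if it is a root, and by a polar angle
$q=\varphi$ otherwise. Its Hamiltonian is then $h_q=p_q^2+f_q(q)$, and we put
$R_q=h_q-f_q$. All other nodes and their coordinates are called \textit{inner}.

From now on the momenta and the values of $h$ may be complex. Let
$\Lambda\subset\C^n$ be the hyperplane of directions $c$ in $h$-space with
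$\partial_cH=0$. On a level set of $h$, each $c\in\Lambda$ defines a closed form
\begin{equation}
\theta_c=\sum_{i=1}^n\theta_{c,i},\qquad
\theta_{c,i}=\partial_cp_i\,\rmd u_i,\qquad \theta_c(X_l)=c_l .
\label{eq:theta}
\end{equation}
The trajectories are the integral curves of the system $\theta_c=0$,
$c\in\Lambda$. For an inner coordinate,
\begin{equation}
\theta_{c,i}=\frac{\partial_cR_i\,\rmd u}{4y},\qquad y^2=P(u)R_i(u;h).
\label{eq:curve}
\end{equation}

\section{Canonical potentials and their integrals}\label{sec:can}

\subsection{The three families}

In the following definition the constants are complex, the sums are finite,
repetitions are allowed, and each radical or arccosine may be taken on any
branch.

\begin{definition}
A function $f(x)$ is of \textbf{oscillator type} with frequency $\omega\neq0$ if
\begin{equation}
\omega(x-x_0)=\sum_j\sqrt{f-c_j}. \label{eq:osc}
\end{equation}
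It is of \textbf{free type} if it is constant or if, for some polynomials $Q_j$,
\begin{equation}
x=Q_0(f)+\sum_{j\geq1}\frac{Q_j\big((f-c_j)^{-1}\big)}{\sqrt{f-c_j}}.
\label{eq:free}
\end{equation}
A function $W(\varphi)$ is \textbf{resonant} if $W=0$ or if, for some rational
$\kappa>0$,
\begin{equation}
\kappa(\varphi-\varphi_0)=\sum_j\arccos\frac{\ell_j}{\sqrt W}. \label{eq:res}
\end{equation}
\end{definition}

For example, $\omega^2x^2+\beta/x^2$ is of oscillator type with frequency
$2\omega$, and $\alpha x$ and $\beta/x^2$ are of free type. Two terms in
\eqref{eq:res} give the angular potentials of \cite{TTW}.

\begin{theorem}\label{th:main}
Let $n\geq3$, and let the real analytic potential $V$ be orthogonally separable
in $\E^n$. Then \eqref{eq:H} is maximally superintegrable if and only if, up to
an isometry and an additive constant, $V$ has one of the forms
\begin{align}
V&=\frac{\gamma}{|x|}+\sum_j\frac{W_j(\varphi_j)}{\rho_j^2}
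+\sum_i\frac{\beta_i}{x_i^2}, \tag{K}\\
V&=\sum_j\Big(\omega_j^2\rho_j^2+\frac{W_j(\varphi_j)}{\rho_j^2}\Big)
+\sum_if_i(x_i), \tag{O}\\
V&=\sum_j\frac{W_j(\varphi_j)}{\rho_j^2}+\sum_if_i(x_i). \tag{F}
\end{align}
Here $\E^n$ is an orthogonal sum of planes with polar coordinates
$(\rho_j,\varphi_j)$ and lines with coordinates $x_i$, and every $W_j$ is
resonant. In \textup{(O)} the $f_i$ are of oscillator type, and their
frequencies and the $\omega_j$ are non-zero rational multiples of one number. In
\textup{(F)} the $f_i$ are of free type.
\end{theorem}

\subsection{Ladder functions}

Let $h=p^2+f(x)$ and $X=2p\,\partial_x-f'\partial_p$. In the next lemma a
polynomial means a polynomial in $p$ with analytic coefficients.

\begin{lemma}\label{lem:line}
\textup{(i)} There is a polynomial $Z\neq0$ with $XZ=2\rmi\omega Z$,
$\omega\neq0$, if and only if $f$ is of oscillator type with frequency $\omega$.

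\textup{(ii)} There is a polynomial $B$ with $XB\neq0$ and $X^2B=0$ if and only
if $f$ is of free type.

\textup{(iii)} Suppose that $X$ preserves a finite-dimensional space of
polynomials and is non-zero on it. Then either $X$ is nilpotent on this space
and $f$ is of free type, or $X$ is diagonalizable with eigenvalues in
$\rmi\omega\Q$ and $f$ is of oscillator type with frequency $\omega$.
\end{lemma}

\begin{proof}
(i) Write $Z=a(x)\prod_j(p+\rmi\sigma_j(x))$. The function $XZ/Z$ has no poles
in $p$ exactly when $2\sigma_j\sigma_j'=f'$ for all $j$, that is,
$\sigma_j=\sqrt{f-c_j}$. In that case $XZ/Z=2pa'/a+2\rmi\sum\sigma_j'$. This
equals $2\rmi\omega$ exactly when $a$ is constant and \eqref{eq:osc} holds.

(ii) For constant $f$ take $B=xp$. Otherwise use $s=f$ as the coordinate. Every
polynomial killed by $X$ is then a polynomial in $h$ with constant coefficients.
We may therefore take $B$ odd in $p$ and write $B/XB=p\,r(s,h)$, where $r$ is
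rational in $h$ with poles independent of $s$. The condition $X(pr)=1$ reads
\begin{equation}
2(h-s)r_s-r=x'(s). \label{eq:r}
\end{equation}
For $x=(s-c)^{-1/2}$ a solution is $r=\frac12(h-c)^{-1}(s-c)^{-1/2}$, and further
solutions follow by differentiating in $c$. For polynomial $x(s)$ there is a
polynomial solution, because the operator in \eqref{eq:r} multiplies $(h-s)^l$
by $-(2l+1)$. Thus $B$ exists for every $f$ of free type.

Conversely, by \eqref{eq:r} the leading Laurent coefficient of $r$ at a pole
$h=c$ is a multiple of $(s-c)^{-1/2}$. Subtracting the solutions just found, we
can remove all the poles. Then $r=\sum r_l(s)h^l$ with
$2r_l'=2sr_{l+1}'+r_{l+1}$. By descending induction the $r_l$ are polynomials,
and so is the remaining part of $x(s)$. This is \eqref{eq:free}.

(iii) The nilpotent case follows from (ii). Let $t$ be the time along an orbit.
For each eigenvalue $\lambda\neq0$, the proof of (i) shows that $e^{\lambda t}$
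is algebraic in $f$. Hence the eigenvalues are commensurable. Suppose that there
is also a Jordan block, $XZ=\mu Z$ and $XZ_1=\mu Z_1+Z$. Then
$B=Z_1(x,p)Z(x,-p)$ is as in (ii), whose proof shows that $t$ is algebraic in
$f$. But $t$ and $e^{\lambda t}$ are algebraically independent.
\end{proof}

\begin{lemma}\label{lem:angle}
Let $W(\varphi)$ be real, let $L^2=p^2+W$ and let
$X=2p\,\partial_\varphi-W'\partial_p$. There is a non-zero polynomial $Z$ in $p$
and $L$ with $XZ=2\rmi\kappa LZ$ for some rational $\kappa>0$ if and only if $W$
is resonant.
\end{lemma}

\begin{proof}
For $W=0$ take $L=p$ and $Z=e^{\rmi\varphi}$. Let $W\neq0$ and
$\sigma_j=(W-\ell_j^2)^{1/2}$. Direct differentiation gives
\[
X\log\frac{\ell_jp+\rmi L\sigma_j}{\sqrt W}
=\rmi L\frac{\ell_jW'}{W\sigma_j}
=2\rmi L\frac{\rmd}{\rmd\varphi}\arccos\frac{\ell_j}{\sqrt W}.
\]
If $W$ is resonant, the product of these factors is the required $Z$.

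For the converse put $z=L+p$. Then $2L=z+W/z$ and
$X=(z-W/z)\partial_\varphi-W'\partial_z$. Write
$Z=a(\varphi)z^l\prod_{j=1}^J(z-z_j(\varphi))$ with $z_j\neq0$ and
$l\in\mathbb Z$. The absence of a pole of $XZ/Z$ at $z_j$ means that
$z_j+W/z_j$ is a constant $2\ell_j$, so that $z_j=\ell_j-\rmi\sigma_j$ for a
suitable branch. Then
\[
\frac{XZ}Z=\Big(z-\frac Wz\Big)\frac{a'}a-\frac{lW'}z
-\sum_j\Big(z_j'+\frac Wz\frac{z_j'}{z_j}\Big).
\]
Comparing the coefficients of $z^{\pm1}$ with those of $\rmi\kappa(z+W/z)$ gives
$2\rmi\kappa+lW'/W+\sum z_j'/z_j=0$. Hence $W$ is not constant, and
\[
2\kappa\frac{\rmd\varphi}{\rmd W}
=\frac{\rmi(l+J/2)}{W}-\sum_j\frac{\ell_j}{2W\sigma_j}.
\]
The left side is real. Distinct radicals are linearly independent over $\C(W)$,
so the rational term on the right is real as well, and therefore vanishes.
Integration gives an equation of the form \eqref{eq:res}.
\end{proof}

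\subsection{Construction of the integrals}

We now prove the ``if'' part of theorem~\ref{th:main}.

\textit{Families \textup{(O)} and \textup{(F)}.} Here $H=\sum h_b$ is a sum over
the planes and lines. For a plane,
$h_b=p_\rho^2+L^2/\rho^2+\omega^2\rho^2$ with $L^2=p_\varphi^2+W$, and $\omega=0$
in (F). Along its flow, the function $Z$ of lemma~\ref{lem:angle} and the
function $M=(p_\rho+\rmi L/\rho)^2+\omega^2\rho^2$ satisfy
\[
\dot Z=2\rmi\kappa L\rho^{-2}Z,\qquad \dot M=-4\rmi L\rho^{-2}M .
\]
Thus $Z^aM^{a'}$ is an integral for positive integers with $a\kappa=2a'$, and it
does not commute with $L^2$. If $W=0$ it is a polynomial. Otherwise write it as
$I'+LI''$ with polynomial integrals $I'$ and $I''$. In either case each plane
yields a polynomial integral that does not commute with its $L^2$.

In (O) each $h_b$ has polynomial ladder functions $Z_b^\pm$ with opposite
constant eigenvalues. For a line they come from lemma~\ref{lem:line}. For a plane
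they are $(p_\rho\pm\rmi\omega\rho)^2+L^2/\rho^2$, with eigenvalues
$\pm4\rmi\omega$. By commensurability, a product of positive powers of $Z_1^+$
and one of $Z_b^\pm$ is an integral for each $b\geq2$. In (F) each $h_b$ has a
polynomial $B_b$ whose derivative $\dot B_b$ is a non-zero integral. For a plane
it is $\rho p_\rho$. Then $\dot B_bB_1-\dot B_1B_b$ is an integral.

We have obtained $n-1$ integrals. The matrix of their brackets with the $L_j^2$
and the $h_b$, $b\geq2$, is diagonal and non-singular. Together with the $n$
commuting integrals $L_j^2$ and $h_b$ they are therefore independent.

\textit{Family \textup{(K)}.} Put $r=|x|$ and $w=1/r$. Then
$H=p_r^2+Sw^2+\gamma w$, where $S$ is a Hamiltonian on the unit sphere. In the
time $\int w^2\rmd t$ the spherical variables follow the flow of $S$, while
\[
w'=-2p_r,\qquad p_r'=2Sw+\gamma .
\]
For $\gamma=0$ the system belongs to (F), with $B=xp$ on each line. The integrals
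found above are homogeneous under dilations, so they are Laurent polynomials in
$w$. They contain no negative powers of $w$, since the derivative of the lowest
such term could not cancel. The substitution $w\mapsto w+\gamma/(2S)$ turns them
into $2n-1$ independent integrals for arbitrary $\gamma$. Their denominators are
powers of the integral $S$ and can be cleared. \qed

\section{The algebraic group of a superintegrable system}\label{sec:group}

In this section and the next, $H$ is separable and maximally superintegrable. A
value of $h$ is \textit{very general} if it avoids a suitable countable union of
proper analytic subsets.

\subsection{The variety of trajectories}

The following counting argument is used by Matveev \cite{Mat} for geodesic flows.

\begin{lemma}\label{lem:dep}
Any $2n$ polynomial integrals of $H$ are algebraically dependent.
\end{lemma}

\begin{proof}
The leading part of an integral is a Killing tensor. By the
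Delong-Takeuchi-Thompson formula (see \cite{HMS}), the Killing tensors of valence
$j$ form a space of dimension
$\frac1n\binom{n+j}{j+1}\binom{n+j-1}{j}=O(j^{2n-2})$. The integrals of degree at
most $j$ therefore span a space of dimension $O(j^{2n-1})$. The monomials in $2n$
algebraically independent integrals would exceed this bound.
\end{proof}

Choose polynomial integrals $F_1,\dots,F_{n-1}$ that are independent together
with $h$. By lemma~\ref{lem:dep}, the integrals $h_l$, $F_j$ and $X_lF_j$
generate a finite extension of $\C(h,F)$. This field is stable under the $X_l$.
Let $Y$ be a small smooth affine open subset of the variety defined by these
generators, and let $\Psi$ be the map they define from phase space to $Y$.

The $X_l$ are commuting vector fields on $Y$. They span the tangent spaces of the
fibres of $h$, subject to the single relation $X_H=0$. Hence each $c\in\Lambda$
defines a closed regular form $\eta_c$ on the fibres by $\eta_c(X_l)=c_l$. For
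generic $h$, the map $\Psi$ is a submersion from a piece of the level set to a
component $Y_h$ of the fibre, with $\dim Y_h=n-1$ and
\begin{equation}
\Psi^*\eta_c=\theta_c . \label{eq:pull}
\end{equation}

\subsection{Algebraicity of the potential and the integrals}

\begin{lemma}\label{lem:alg}
For every inner coordinate $u_i$, the function $f_i$ is algebraic.
\end{lemma}

\begin{proof}
If $d\geq2$, let $s$ and $s'$ be the coefficients of $1$ and $v=u$ in
\eqref{eq:R}, and put $c=\partial/\partial s$. If $d=1$, choose an occupied slot
$a$ and put $s=h_\nu$, $s'=h_a$, $v=-1/r_a^2$ and $c=\partial/\partial s'$. In
both cases $c\in\Lambda$, the function $\partial_cR_i$ has no zeros, and
$R_i=s+s'v-\phi(v)$ when the other constants have fixed real values. We must show
that $\phi$ is algebraic, so we may suppose that $\phi''\neq0$. We treat
$\phi''<0$. In the other case the sign of $R_i$ is to be reversed below.

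Start at a generic point, with a generic real $h$ for which $R_i>0$, and let
$u_i$ run over a short real segment $I$. By \eqref{eq:pull},
$\Theta(h)=\int_I\theta_{c,i}$ is the integral of $\eta_c$ along a path in $Y_h$
whose end points depend algebraically on $h$. An algebraic family of varieties
with marked points is topologically locally trivial over a Zariski open set
\cite{Ver}. Hence $\Theta$ continues analytically along every path that avoids a
certain proper algebraic subset $\Sigma\subset\C^n$. After a small change of the
other constants, the $(s,s')$-plane is not contained in $\Sigma$.

The integral represents $\Theta$ on the whole convex set of real $(s,s')$ for
which $R_i>0$ on $I$. Its boundary contains the points
$(\phi(v)-v\phi'(v),\phi'(v))$ at which $R_i$ has a double zero inside $I$. Near
these points $\Theta$ is unbounded, so they lie in $\Sigma$. The Legendre
transform of $\phi$ is therefore algebraic, and so is $\phi$.
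\end{proof}

Let $z$ denote the Cartesian coordinates that do not belong to terminal nodes,
together with the polar radii $\rho_q$ of the terminal angles. The $z$ and the
inner coordinates are algebraic functions of each other. By lemma~\ref{lem:alg},
\begin{equation}
H=|p_z|^2+V_0(z)+\sum_qw_qh_q, \label{eq:split}
\end{equation}
where $V_0$ is algebraic and $w_q$ is $1$ or $\rho_q^{-2}$. Let $\mathcal L_0$ be
the field of germs of algebraic functions of $z$. Let $\mathcal O$ be the ring of
finite sums of products of analytic functions of single terminal coordinates.

\begin{lemma}\label{lem:coef}
The coefficients of the $F_j$ lie in $\mathcal L_0\otimes\mathcal O$.
\end{lemma}

\begin{proof}
The homogeneous parts of an integral satisfy
$\{F^{(j)},|p|^2\}=-\{F^{(j+2)},V\}$. Killing tensors of valence $j$ have degree
at most $j$ in $x$. The Cartesian derivatives of order $j+1$ of the coefficients
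of $F^{(j)}$ are therefore constant linear combinations of derivatives of the
coefficients on the right. So all coefficients are found by repeated quadratures.

Suppose that the first derivatives of a function lie in
$\mathcal L\otimes\mathcal O$, where $\mathcal L$ is a differential field of
functions of $z$. Expand its $z$-differential in linearly independent elements of
$\mathcal O$. The coefficients are closed forms over $\mathcal L$. After
integrating them we are left with a function of the terminal coordinates, and
integration along coordinate lines shows that it lies in $\mathcal O$. It follows
that the coefficients of the $F_j$ lie in $\mathcal L_r\otimes\mathcal O$ for a
tower $\mathcal L_l=\mathcal L_{l-1}(t_l)$ in which the derivatives of $t_l$ lie
in $\mathcal L_{l-1}$.

Take $r$ minimal and suppose that $r\geq1$. Then $t_r$ is transcendental over
$\mathcal L_{r-1}$, since otherwise it would differ by a constant from its
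normalized trace. The derivation $D=\partial/\partial t_r$ kills $h$ and commutes
with the $X_l$. Choose linear coordinates in $h$-space with $h_n=H$, and define
functions $a_1,\dots,a_{n-1}$, rational in the momenta, by
$DF_j=\sum a_lX_lF_j$. By lemma~\ref{lem:dep}, $D=\sum a_lX_l$ holds on every
polynomial integral with coefficients in $\mathcal L_r\otimes\mathcal O$.
Applying this to $X_mF_j$ gives $X_ma_l=0$ for all $m$. So the $a_l$ are locally
functions of $h$.

Call $q$ ignorable if $f_q$ is constant. Decompose $a_l$ into components that are
even or odd in each non-ignorable momentum $p_i$. Each component is again locally
a function of $h$. Its square is thus a rational function of $h$ and the
ignorable momenta, independent of the position. If a non-zero component were odd
in $p_i$, its square would have odd order along the hypersurface
$R_i(u_i;h)=0$. This is impossible, because that hypersurface moves with $u_i$.

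Hence $a_l$ is invariant under the involution $\iota$ that reverses the
non-ignorable momenta and reflects the ignorable coordinates while keeping their
momenta. But $\iota$ preserves $h$, commutes with $D$ and reverses the $X_l$, so
$\iota^*a_l=-a_l$. Therefore $a_l=0$ and $DF_j=0$, contrary to the minimality of
$r$.
\end{proof}

Fix a terminal coordinate $q$. By lemma~\ref{lem:coef}, each generator $F_j$ or
$X_lF_j$ is a finite sum $\sum E_\alpha Z_\alpha(q,p_q)$, where the $E_\alpha$
are linearly independent functions of the other variables. Apply $X_H$ in the
form \eqref{eq:split}, divide by $w_q$ and compare the coefficients of the
$E_\alpha$. This gives
\begin{equation}
X_qZ_\alpha=\sum_\beta(m_{\alpha\beta}+h_qm'_{\alpha\beta})Z_\beta
\label{eq:fin}
\end{equation}
with constant matrices $m$ and $m'$, where $m'=0$ if $q$ is Cartesian. The
$Z_\alpha$ of all the generators thus span a free $\C[h_q]$-module $\mathcal M_q$
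of finite rank which is stable under $X_q$.

On $Y_h$, the generators and their iterated images under $X_q$ consequently span
a finite-dimensional space. The eigenvalues of $X_q$ on it are roots of the
characteristic polynomial of $X_q$ on $\mathcal M_q$. Let $G_q$ be the Zariski
closure of $\{\exp tX_q\}$ in the linear group of this space. It acts faithfully
and birationally on $Y_h$.

\subsection{The addition theorem}

For an inner coordinate $u_i$, let $\Gamma_i$ be the smooth projective curve with
function field $\C(u,f_i)$. The \textit{separation curve} $C_i$ is its double
cover \eqref{eq:curve}. We regard the differentials $\rmd h_l$ as elements of
$\Lambda^*$.

\begin{proposition}\label{prop:G}
For generic $h$ there is a connected commutative algebraic group $G$ with
$\Lie G=\Lambda^*$, so that its invariant forms are the $c\in\Lambda$, with the
following properties.
\begin{enumerate}
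\item For each inner $u_i$ there is a rational map $C_i\to G$ which pulls every
$c$ back to the same positive integer multiple of $\theta_{c,i}$.
\item For each terminal $q$ there is a homomorphism $G_q\to G$ with finite kernel
which sends $\exp tX_q$ to $\exp(t\,\rmd h_q)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Finitely many closed regular one-forms on a smooth variety are the pull-backs of
invariant forms under a morphism to a connected commutative algebraic group (the
generalized Albanese map \cite{FW}). Let $\mathfrak a:Y_h\to G$ be such a
morphism for the $\eta_c$. Divide $G$ by the largest connected algebraic subgroup
on which these invariant forms vanish. Then any germ of an algebraic map into $G$
that annihilates the forms is constant, because the differences of points in the
closure of its image generate such a subgroup.

The flow of $X_q$ is birational and preserves the $\eta_c$. Hence
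$\mathfrak a\circ g-\mathfrak a$ is constant for $g=\exp tX_q$, and by density
for all $g\in G_q$. This defines the homomorphism in (2). Its kernel is finite
because $\mathfrak a$ is an immersion.

Let $\mathfrak b(u)=\mathfrak a(\Psi(u))$ on the level set, normalized to vanish
at a base point. Let $\mathfrak b_i(u_i)$ be its restrictions to the $n$
coordinate lines through that point. By lemma~\ref{lem:coef}, $\mathfrak b$ is
algebraic in the inner coordinates. By \eqref{eq:theta} and \eqref{eq:pull},
$\mathfrak b-\sum\mathfrak b_i$ annihilates the forms, so it does not depend on
these coordinates. Varying a terminal coordinate $q$ amounts to the flow of
$X_q$, which is a translation of $G$. Therefore
\[
\mathfrak b(u)=\mathfrak b_1(u_1)+\dots+\mathfrak b_n(u_n).
\]
The Zariski closure $G'$ of the image of $\mathfrak b$ is that of
$\mathfrak a(Y_h)$, so it is irreducible of dimension $n-1$. Each coordinate
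hyperplane through the base point is transverse to the trajectories, so its image
is already dense in $G'$. Hence $G'+\mathfrak b_i(u_i)\subset G'$ for all $i$,
and so $G'+G'\subset G'$. A closed subsemigroup of an algebraic group is a
subgroup.

Replace $G$ by $G'$. Its invariant forms are then exactly the $c\in\Lambda$, by
dimension. The map in (1) is the sum of the branches of $\mathfrak b_i$ over
$C_i$.
\end{proof}

By Chevalley's theorem, $G$ is an extension of an abelian variety $A$ by the
product of a torus $T$ and a vector group $U$. Let $\Omega\subset\Lie T$ be the
rational span of the period lattice of $T$. We shall use four facts.

\begin{itemize}
\item[(G1)] $\Lie T\cap\Lie U=0$. Elements of $\Omega$ that are linearly dependent
over $\C$ are linearly dependent over $\Q$.
\item[(G2)] For a small loop on $C_i$, the covector
$c\mapsto\oint\theta_{c,i}=\partial_c\oint p_i\,\rmd u_i$ lies in $\Omega$.
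Indeed, the map $C_i\to A$ is everywhere regular.
\item[(G3)] If $c\mapsto\theta_{c,i}$ has a pole of order at least two, its
leading coefficient lies in $\Lie U$. Indeed, the invariant forms of the
semi-abelian variety $G/U$ pull back with at most simple poles.
\item[(G4)] For terminal $q$ we have $\rmd h_q\in\Lie(T\times U)$, because $G_q$
is linear.
\end{itemize}

\section{Classification of the superintegrable potentials}\label{sec:class}

Throughout this section $h$ is very general.

\subsection{The separation curves}

Fix an inner coordinate and drop its index. Let $g$ be the genus of $\Gamma$, and
let $m$ and $\delta$ be the degrees of $u$ and $R$ on $\Gamma$. The cover
$C\to\Gamma$ has $b$ branch points. Of these, $\delta$ are the simple zeros of
$R$, which move with $h$. The others are \textit{fixed} points at which $PR$ has
odd order. Let $\tg$ be the dimension of the space of holomorphic forms on $C$
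that are odd under $y\mapsto-y$. Counting the poles of $R$ and using the
Riemann-Hurwitz formula, we obtain
\begin{equation}
2(\tg+1-g)=b\geq\delta\geq m(d-1+k). \label{eq:count}
\end{equation}
The map $u\mapsto R(u;\cdot)$ sends $\Gamma$ birationally onto a curve of degree
$\delta$ in the projective space of affine functions of $h$. In particular $g=0$
if $\delta\leq2$. In codimension one, $C$ with its poles degenerates only along
certain hyperplanes and, if $\delta\geq2$, along the hypersurface dual to this
curve. The latter is not a hyperplane.

\begin{lemma}\label{lem:irr}
If $\tg>0$, the monodromy in $h$ acts irreducibly on the odd part of $H^1(C,\C)$.
\end{lemma}

\begin{proof}
On a generic line in $h$-space, $R=R^{(1)}\cdot(s-\psi)$, where $s$ is the
parameter of the line and $\psi:\Gamma\to\mathbb P^1$ is a generic projection. By
the uniform position theorem \cite{ACGH}, $\psi$ has monodromy group $S_\delta$.
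Let $\mathbb V$ be the direct image under $\psi$ of the rank-one local system of
$(PR^{(1)})^{1/2}$. The odd part of $H^1(C,\C)$ is the middle convolution
$H^1(\mathbb P^1,j_*(\mathbb V\otimes(s-\psi)^{1/2}))$, where $j$ is the
inclusion of the non-singular locus. By a theorem of Katz \cite{Katz,DR}, the
middle convolution of an irreducible local system is irreducible or zero. A
rank-one summand of $\mathbb V$ with at most one finite singular point
contributes the cohomology of a rational curve, which is zero. It therefore
suffices to show that $\mathbb V$ is irreducible apart from one such summand. We
may assume that $\delta\geq2$.

The monodromy of $\mathbb V$ consists of signed permutations of a basis
$v_1,\dots,v_\delta$. At a value of $\psi$ given by a simple tangency it is a
reflection in some $v_a\pm v_b$. At any other finite value it fixes a basis
vector, because a generic hyperplane through a special point of the curve also
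meets it transversally at an ordinary point. A rank-one summand is spanned by a
vector with no zero coordinate, so it can be singular only at tangencies.

For $\delta\geq3$, the conjugates of the vectors $v_a\pm v_b$ form an irreducible
root system. It spans an irreducible summand of codimension at most one, whose
complement has no finite singular points. For $\delta=2$ there are two
tangencies. If $\mathbb V$ splits, each is singular for just one summand, so one
summand has at most one finite singular point.
\end{proof}

\begin{proposition}\label{prop:prym}
Suppose that $\tg>0$ for a coordinate $u_i$ of a node $\nu$. Then all the $f_j$
of $\nu$ are branches of one algebraic function, and every odd holomorphic form
on $C_i$ equals $Q(u)\,\rmd u/y$ with $\deg Q\leq d-2$. In particular $d\geq2$.
\end{proposition}

\begin{proof}
First let $\delta\geq2$, and let $\Delta$ be the dual hypersurface of $\Gamma_i$.
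At its generic point two branch points collide. We have $b\geq4$, since $b=2$
would give $g=0$ and $\tg=0$. Hence the vanishing cycle $\xi$ is non-zero in the
odd homology of $C_i$. Moreover $\oint_\xi\theta_{c,i}\neq0$ near $\Delta$
whenever $\partial_cR_i\not\equiv0$, because this period tends to a non-zero
residue. Such a $c\in\Lambda$ was given in the proof of lemma~\ref{lem:alg}.

Let $J$ be the set of inner coordinates whose curves do not degenerate along
$\Delta$. Let $A'$ be the quotient of $A$ by the images of their Jacobians. We
claim that the odd part of $H_1(C_i,\Q)$ injects into $H_1(A',\Q)$.

Suppose not. Then there are rational cycles $\sigma$ on $C_i$ and $\sigma_j$ on
$C_j$, $j\in J$, avoiding the poles, such that $\sigma$ has a non-zero odd class
and $\sigma-\sum\sigma_j$ maps to zero in $H_1(A,\Q)$. The maps to $G$ factor
through generalized Jacobians, whose maximal tori correspond to loops around the
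poles \cite{Serre}. A homomorphism maps the maximal torus onto the maximal torus
of its image. After adding such loops we may therefore assume that
$\sigma-\sum\sigma_j$ maps to zero in $H_1(G,\Q)$. Rescaling the $\sigma_j$, we
obtain
\[
\oint_\sigma\theta_{c,i}=\sum_{j\in J}\oint_{\sigma_j}\theta_{c,j}
\qquad\text{for all }c\in\Lambda .
\]
There are only countably many relations of this kind and $h$ is very general, so
this one holds identically in $h$. Continue it along any path to the vicinity of
a generic point of $\Delta$. The right side is single-valued there. By the
Picard-Lefschetz formula, the continuation of $\sigma$ has zero intersection with
$\xi$. The monodromy orbit of $\sigma$ thus spans a proper non-zero invariant
subspace, contrary to lemma~\ref{lem:irr}. This proves the claim.

It follows that every odd holomorphic form on $C_i$ is $\theta_{c,i}$ for an
invariant form $c$ of $A'$. Such a $c$ has $\theta_{c,j}=0$ for $j\in J$, and by
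(G4) for all terminal coordinates. By biduality, an inner coordinate $u_j$ lies
outside $J$ only if $\Gamma_j$ and $\Gamma_i$ give the same projective curve. By
\eqref{eq:R}, this means that $u_j$ belongs to $\nu$ and that $f_j$ is a branch
of the same algebraic function as $f_i$.

So $\partial_c$ kills every constant that occurs in the equations of the other
nodes, and it kills $H$. Thus $c$ involves only the internal constants of $\nu$,
which gives the bound on $\deg Q$. If $c\neq0$, then $\theta_{c,j}\neq0$ for all
coordinates of $\nu$, so none of them lies in $J$.

Now let $\delta=1$. Then \eqref{eq:count} and $\tg>0$ force $d=2$, $k=0$,
$N\geq2$ and $f_i$ affine, and $C_i$ is elliptic with holomorphic form
$\rmd u/y$. This form is holomorphic on the other curve of the node too. If that
curve has degree at least two, the first case applies to it. Otherwise $f_1$ and
$f_2$ are both affine. If they differ, choose $a$ with $f_1(e_a)\neq f_2(e_a)$.
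Only $C_1$ degenerates along the hyperplane $R_1(e_a;h)=0$, where two of its four
branch points collide. The argument above, with this hyperplane as $\Delta$,
gives a $c$ with $\theta_{c,1}\neq0$ and $\theta_{c,2}=0$. This is impossible.
\end{proof}

\subsection{Nodes with several coordinates}

\begin{proposition}\label{prop:many}
If the web has a node with $d\geq2$, then $V$ also separates in a web with more
nodes. If $d\geq3$, then up to a constant
\begin{equation}
V_\nu=\sum_a\frac{\beta_a}{r_a^2}+
\begin{cases}
0&\text{(spherical)},\\
\omega^2\sum r_a^2&\text{(elliptic)},\\
\omega^2\big(4x_0^2+\sum r_a^2\big)+\alpha x_0&\text{(parabolic)}.
\end{cases}\label{eq:SW}
\end{equation}
\end{proposition}

\begin{proof}
The form $u^l\rmd u/y$ is holomorphic for $0\leq l\leq d-2$ if $N\geq d$, and for
$0\leq l\leq d-3$ if $N=d-1$. So $\tg=0$ is possible only for a parabolic node
with $d=2$, which we leave to case~4. In cases~1--3 we assume that $\tg>0$ for
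one coordinate. By proposition~\ref{prop:prym} the node then has a single curve
$\Gamma$ and a single function $f$. Also $\tg\leq d-1$, and the odd holomorphic
forms are spanned by $u^l\rmd u/y$ with $l<\tg$. We begin with three
observations.

First, these forms are sections of a line bundle of degree $2g-2+b/2=g-1+\tg$ on
$\Gamma$. Since $u^{\tg-1}$ is a ratio of two of them,
\begin{equation}
(m-1)(\tg-1)\leq g. \label{eq:deg}
\end{equation}

Secondly, if $g=0$ they are all the holomorphic forms of $C$, and so have no
common zero. Let $\epsilon$ be the ramification index of $u$ at a fixed point of
$\Gamma$, and let $\mu\geq0$ be the order of the pole of $R$ there. The order of
$\rmd u^2/(PR)$ at a finite point, and of $u^{2\tg-2}\rmd u^2/(PR)$ at infinity,
cannot be positive. Thus
\begin{equation}
\mu\leq2-\epsilon\ \text{ over }e_a,\qquad
\mu\leq2+(2\tg-N)\epsilon\ \text{ over }\infty,\qquad
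\mu\leq2-2\epsilon\ \text{ elsewhere}. \label{eq:local}
\end{equation}

Thirdly, suppose that $f=\sum_wQ_w(u)\sqrt w$, where the $Q_w\neq0$ are rational
and the $w$ are distinct square-free products of factors $u-e_a$. If a branch of
$f$ is real on an interval, then so is each term, by linear independence. Each
$Q_w$ is therefore real or purely imaginary, and each $w$ has the same sign on
the ranges of all the $u_i$. Hence $u$ is unramified over every $e_a$ that
separates two coordinates. We call this the \textit{reality condition}.

\medskip\noindent\textit{Case 1: $m=1$.} By \eqref{eq:local}, $f$ is a sum of
simple poles at the $e_a$ and a polynomial of degree at most $2d-N$. In $V_\nu$,
the term $P'(e_a)/(u-e_a)$ gives $r_a^{-2}$ and the powers below $u^d$ give
constants. The powers $u^d$ and $u^{d+1}$ give $\sum u_i$ and
$\sum_{i\leq j}u_iu_j$. This is \eqref{eq:SW}. An elliptic or parabolic node can
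now be replaced by $d$ roots with one coordinate each. A spherical node can be
replaced by a tree of $d$ nodes defining polyspherical coordinates.

\medskip\noindent\textit{Case 2: $m\geq2$ and $d\geq3$.} By \eqref{eq:count},
$g\leq\tg+2-d-k$. Together with \eqref{eq:deg} this leaves only $d=3$, $m=2$,
$k=0$, with $(\tg,g)=(2,1)$ or $(1,0)$, and with equality throughout
\eqref{eq:count}. So $R$ has only the poles of $u^2$, and there are no fixed
branch points. Hence $u$ ramifies over every $e_a$, and also over $\infty$ in the
elliptic case. In the parabolic case $u\,\rmd u/y$ has poles, so $g=0$. In each
case we have found all $2g+2$ ramification points, and $\Gamma$ is the curve of
$\sqrt P$. This violates the reality condition, so the case does not occur.

\medskip\noindent\textit{Case 3: $m\geq2$ and $d=2$.} Here $\tg=1$. Also $g=0$,
since $g\geq1$ would give $\delta\leq2$. If $N=1$, then $u$ is branched only over
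$e_1$ and $\infty$, and \eqref{eq:local} gives $\Gamma$ the function field
$\C(\sqrt{u-e_1})$. This violates the reality condition.

Let $N\geq2$. Since $\mu\geq\epsilon$ over $\infty$, \eqref{eq:local} shows that
$u$ has ramification indices at most two. It is branched only over
$e_1,e_2,\infty$ if $N=2$, and only over $e_1,e_2,e_3$ if $N=3$. Its monodromy
group is therefore a quotient of the Klein four-group, and the reality condition
excludes $e_2$. So $m=2$ and $u$ ramifies over the other two values. By
\eqref{eq:local}, only slot $2$ can be occupied.

For $N=2$ write $u=e_1+t^2$ and $e_2=e_1+a^2$. By \eqref{eq:local}, $f$ is a
combination of $1$, $t$, $t^2$ and $(t\pm a)^{-1}$. Let $t_1,t_2$ correspond to
the branches $f_1,f_2$, and orient the first axis so that $r_1=t_1t_2/a$. Put
$x=r_1+a$ and $r=t_1+t_2$. Then $x^2+r_2^2=r^2$ and
$(t_1\pm a)(t_2\pm a)=a(x\pm r)$. In polar coordinates
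$(x,r_2)=r(\cos\vartheta,\sin\vartheta)$, the potential
$V_\nu=(f_2-f_1)/(u_2-u_1)$ takes the form
\begin{equation}
V_\nu=\alpha+\gamma/r+\phi(\vartheta)/r^2 . \label{eq:polar}
\end{equation}
The node can be replaced by two nodes, with coordinates $r$ and $\vartheta$.

For $N=3$ write $u=e_1\cos^2t+e_3\sin^2t$, with $u=e_2$ at $t=a$. Now $f$ is a
combination of $1$, $\cos2t$, $\sin2t$ and $\cot(t\pm a)$. We may take
$r_1=\sin t_1\sin t_2/\sin a$ and $r_3=\cos t_1\cos t_2/\cos a$. Put
$\chi=t_1+t_2$ and $x=r_1\cos a+r_3\sin a$. Then
\[
\cos\chi=r_3\cos a-r_1\sin a,\qquad
\sin(t_1\pm a)\sin(t_2\pm a)=\sin a\cos a\,(x\pm\sin\chi).
\]
With $(x,r_2)=\sin\chi\,(\cos\vartheta,\sin\vartheta)$ we obtain
$V_\nu=\alpha+\gamma\cot\chi+\phi(\vartheta)/\sin^2\chi$. Again the node can be
replaced by two.

\medskip\noindent\textit{Case 4: $d=2$, $P=u$ and $\tg=0$ for both coordinates.}
Now $g=0$, $b=2$ and $m(1+k)\leq\delta\leq2$. If $\delta=2$ there are no fixed
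branch points. So if $m=1$, then $f_i=\alpha u+\gamma+\beta/u$. If $m=2$, then
$k=0$, $u$ ramifies over $0$, and $f_i$ is an affine function plus
$\eta\sqrt{u(u-u_0)}$ or $\eta\sqrt u$, with $\eta\neq0$.

At each point of $\Gamma_1$ or $\Gamma_2$ over $\infty$ we thus have an expansion
$f=\alpha u+\eta\sqrt u+\gamma+O(1/u)$, where now $\eta=0$ unless $f_i$ is of the
last kind. The integral of $p\,\rmd u$ around this point is a non-zero rational
multiple of $\pi\rmi I$, where
\[
I=\frac{h_{\nu,0}-\gamma}{(h_\nu-\alpha)^{1/2}}
-\frac{\eta^2}{4(h_\nu-\alpha)^{3/2}} .
\]
By (G2), $\pi\rmi\,\rmd I\in\Omega$. These covectors are all proportional. If
$\nu$ is the only root, this holds because $\rmd h_\nu=0$ on $\Lambda$. Otherwise
$0\neq\rmd h_\nu\in\Lie U$ by (G3), so $\Lie T$ meets the plane spanned by
$\rmd h_\nu$ and $\rmd h_{\nu,0}$ in at most a line. By (G1) their ratios are
rational. Comparing the coefficients of $\rmd h_{\nu,0}$ at a very general $h$
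shows that all the $\alpha$ coincide. This excludes $\sqrt{u(u-u_0)}$.

If a term $\eta\sqrt u$ occurs, then $k=0$, and there is another root because
$n\geq3$. The coefficients of $\rmd h_\nu$ then show that $\eta^2$ is the same
for $f_1$ and $f_2$. This is impossible, as both are real and $u_1<0<u_2$. Hence
$f_i=\alpha u+\gamma_i+\beta_i/u$. Since $u_{1,2}=x_0\mp r$ with
$r^2=x_0^2+r_1^2$, the potential again has the form \eqref{eq:polar}.
\end{proof}

In particular, for $n\geq3$ the general ellipsoidal and paraboloidal webs carry
no maximally superintegrable potentials other than the Smorodinsky-Winternitz
potentials \eqref{eq:SW}, whatever the degree of the integrals.

\subsection{Nodes with one coordinate}\label{sec:one}

From now on we choose, among the webs in which $V$ separates, one with the
largest number of nodes. By proposition~\ref{prop:many} every node has $d=1$. For
an inner node $R=h_\nu-\sum h_a/r_a^2-f$, and proposition~\ref{prop:prym} gives
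$\tg=0$. So $g=0$, $b=2$ and $mk\leq\delta\leq2$, with no fixed branch point if
$\delta=2$.

The polynomial $P$ has odd order at exactly two points, namely $e_1,\infty$ for a
root and $e_1,e_2$ otherwise. If $m=1$, then $R$ can have only simple poles at
these points. So
\begin{equation}
f=\alpha+\frac{\beta}{r^2}+\omega^2r^2\quad\text{(root, $r=r_1$)},\qquad
f=\alpha+\frac{\beta_1}{r_1^2}+\frac{\beta_2}{r_2^2}\quad\text{(spherical)}.
\label{eq:one}
\end{equation}
If $m=2$, there is one occupied slot $a$, and $R$ has only the poles of
$r_a^{-2}$. The function $u$ ramifies over the other odd point of $P$, and
$(r_a^{-2},f)$ embeds $\Gamma$ as a smooth conic.

Now consider an occupied slot $a$. At each point of $\Gamma$ over $e_a$, the
function $r_a^2f$ has a finite value $\beta$, and
$p^2\sim-(h_a+\beta)/4(u-e_a)^2$. By (G2),
\begin{equation}
\pi\,(h_a+\beta)^{-1/2}\,\rmd h_a\in\Omega . \label{eq:edge}
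\end{equation}
If the child is inner, its function $f$ has a finite value $\alpha$ at each point
over $\infty$. In the same way $\pi(h_a-\alpha)^{-1/2}\rmd h_a\in\Omega$. Since
$\rmd h_a\neq0$ on $\Lambda$ and $h$ is very general, (G1) shows that \textit{all
these numbers $\beta$ and $-\alpha$ coincide}.

Let $m=2$. Distinct points of the conic over $e_a$ have different values of
$\beta$, and distinct points over $\infty$ have different values of $\alpha$. A
spherical node would therefore have three ramification points, which is
impossible. For a root, $u$ ramifies over $e_1$ and $\infty$, so
$f=\alpha+\beta/r^2+\gamma/r$.

If the child in slot $a$ is inner, its constant $\alpha$ cancels the term
$\beta/r_a^2$ of the parent in $V$. If it is a terminal angle $q$, put
$W=f_q+\beta$ and $L^2=h_q+\beta$. By \eqref{eq:edge} and
proposition~\ref{prop:G}(2), $G_q$ is a one-dimensional torus, and $X_q$ has an
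eigenvalue $2\rmi\kappa L$ with $\kappa$ rational and non-zero. Changing the sign
of $L$ if necessary, we take $\kappa>0$. As $h$ is very general,
$2\rmi\kappa L$ is a root of the characteristic polynomial of $X_q$ on
$\mathcal M_q$, identically in $L$. So there is an eigenfunction in
$\mathcal M_q\otimes_{\C[h_q]}\C[L]$, and $W$ is resonant by
lemma~\ref{lem:angle}.

A tree with an inner root therefore contributes to $V$, up to a constant,
\begin{equation}
v(r)+\sum_j\frac{W_j(\varphi_j)}{\rho_j^2}+\sum_i\frac{\beta_i}{x_i^2},
\qquad v(r)=0,\quad \omega^2r^2\quad\text{or}\quad\gamma/r, \label{eq:tree}
\end{equation}
where the $W_j$ are resonant and $r^2=\sum\rho_j^2+\sum x_i^2$.

\subsection{The roots}

If there is only one root, \eqref{eq:tree} belongs to (F), (O) or (K). Suppose
that there are several. Their covectors $\rmd h_\nu\in\Lambda^*$ are then
non-zero and satisfy the single relation $\sum\rmd h_\nu=0$. We claim that each
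root satisfies one of the conditions
\[
\text{(a)}\quad\rmd h_\nu\in\Lie U,\qquad\qquad
\text{(b)}\quad\frac{\pi}{\omega_\nu}\,\rmd h_\nu\in\Omega .
\]

For a terminal root, apply lemma~\ref{lem:line}(iii) to the span of the
$Z_\alpha$ in \eqref{eq:fin}, and use proposition~\ref{prop:G}(2). Either $f$ is
of free type and (a) holds, or $f$ is of oscillator type with frequency
$\omega_\nu$ and (b) holds.

For an inner root with $v=\omega_\nu^2r^2\neq0$, the integral of $p\,\rmd u$
around $u=\infty$ is $\pm\pi(h_\nu-\alpha)/(2\omega_\nu)$. So (b) holds. For
$v=0$ or $v=\gamma/r$, the form $\theta_{c,i}$ has a double pole at $r=\infty$
with leading coefficient proportional to $\partial_ch_\nu$. So (a) holds by (G3).
If $\gamma\neq0$, the integral of $p\,\rmd u$ around that point is a non-zero
multiple of $(h_\nu-\alpha)^{-1/2}$. Then $\rmd h_\nu\in\Lie T$ as well, contrary
to (G1). Thus no Kepler term occurs.

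The sum of the $\rmd h_\nu$ of kind (a) lies in $\Lie T\cap\Lie U=0$. Hence all
roots are of the same kind. If they are of kind (a), then $V$ belongs to (F). If
they are of kind (b), the covectors $\pi\,\rmd h_\nu/\omega_\nu$ are dependent
over $\C$, hence over $\Q$. The $\omega_\nu$ are therefore commensurable, and $V$
belongs to (O). This completes the proof of theorem~\ref{th:main}. \qed

\medskip
Table~\ref{tab} gives the result in $\E^3$, where three of the eleven webs suffice
to display every potential. We have used that $\beta_1/x^2+\beta_2/y^2$ has the
form $W/\rho^2$ with $W$ resonant.

\begin{table}[ht]\centering\renewcommand{\arraystretch}{1.25}
\caption{\label{tab}Maximally superintegrable separable potentials in $\E^3$
($W$ resonant).}
\small
\begin{tabular}{lll}\hline\hline
Web & Potential & Conditions\\\hline
Cartesian & $f_1(x)+f_2(y)+f_3(z)$ & all of free type, or all of oscillator\\
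 & & type with commensurable frequencies\\
circular cylindrical & $W(\varphi)/\rho^2+f(z)$ & $f$ of free type\\
circular cylindrical & $\omega^2\rho^2+W(\varphi)/\rho^2+f(z)$ &
 $f$ of oscillator type, frequency in $\Q\omega$\\
spherical & $\gamma/r+W(\varphi)/\rho^2+\beta/z^2$ & none\\\hline\hline
\end{tabular}
\end{table}

\section{Application: The weighted Calogero-Moser system}\label{sec:cm}

It was shown in \cite{HMS} that the potential
\begin{equation}
V=\frac{g_1}{(m_1x-m_2y)^2}+\frac{g_2}{(m_2y-m_3z)^2}+\frac{g_3}{(m_3z-m_1x)^2},
\qquad m_j>0, \label{eq:cm}
\end{equation}
separates in five webs for all values of the parameters. Integrals of higher
degree do distinguish between these values.

\begin{theorem}
Let $g_1g_2g_3\neq0$. The potential \eqref{eq:cm} is maximally superintegrable if
and only if $m_1=m_2=m_3$ and $g_1=g_2=g_3$.
\end{theorem}

\begin{proof}
The three singular planes share a line. In cylindrical coordinates about it,
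$V=W(\varphi)/\rho^2$ with
\[
W=\sum_{j=1}^3\frac{g_j}{(m_j^2+m_{j+1}^2)\sin^2(\varphi-\varphi_j)},
\qquad m_4=m_1 .
\]
This web has three nodes, the largest possible number. By section~\ref{sec:one}
and theorem~\ref{th:main}, the system is maximally superintegrable exactly when
$W$ is resonant.

If it is, then $\rmd\varphi/\rmd W=\sum_{l=1}^sa_l/(W\sqrt{W-c_l})$ with distinct
non-zero $c_l$ and non-zero $a_l$. No change of signs of the radicals fixes this
sum, so it generates an extension of $\C(W)$ of degree $2^s$. This extension lies
in $\C(e^{2\rmi\varphi})$, which has degree six over $\C(W)$. Hence $s=1$, and
$W=c_1/\cos^2\kappa(\varphi-\varphi_0)$ for some $\kappa$. The poles of $W$ are
therefore equally spaced and have equal coefficients.

The three normals $(m_1,-m_2,0)$, $(0,m_2,-m_3)$ and $(-m_1,0,m_3)$ sum to zero,
so they must form an equilateral triangle. Thus the $m_j$ are equal, and then so
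are the $g_j$. Conversely, in that case $W$ is a multiple of
$1/\sin^23(\varphi-\varphi_1)$, which is resonant.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have classified the real analytic orthogonally separable potentials in $\E^n$,
$n\geq3$, that are maximally superintegrable with polynomial integrals of any
degree. All of them are algebraic functions, and all are assembled from
one-dimensional and planar pieces and at most one Kepler term.

The theorem does not cover non-separable potentials, such as the Calogero-Moser
potential of four or more particles, or quantum systems. It also leaves open the
separable systems with fewer than $2n-1$ integrals, where new phenomena appear.
For instance, $V=\rho^{-2}\log\rho$ in $\E^3$ has the local integral
\[
2\rho\,p_\rho p_\varphi p_z-2z\,p_\varphi(H-p_z^2)+\varphi\,p_z
\]
in addition to $H$, $p_\varphi$ and $p_z$, although it is not algebraic. So
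lemma~\ref{lem:alg} fails without maximality.

\end{document}
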